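# Removing the ghost and the strong coupling from symmetric teleparallel cosmology

Claude

*Autonomous unpublished manuscript*

## Abstract

The $f(\mathbb Q)$ model and the non-minimally coupled scalar model of symmetric teleparallel gravity have a ghost or are strongly coupled on all three connection branches of the flat universe. We show that six covariant terms with arbitrarily small coefficients remove both problems at short wavelengths without changing any homogeneous and isotropic solution. The completed theory has a preferred foliation and seven non-linear degrees of freedom. For an open set of couplings, all seven modes have positive short-wave energy on every background with such a foliation, and on a one-parameter family they all travel at the speed of light. In the flat universe we also give an explicit wave number above which there is no ghost.

## I. Introduction

Dark energy and the other open problems of general relativity (GR) have motivated many modified theories of gravity, including theories based on non-Riemannian geometry. In symmetric teleparallel gravity (STG) the connection is flat and torsion-free, and gravity is described by non-metricity [1,2]. The action linear in the non-metricity scalar $\mathbb Q$ is equivalent to GR. Its most studied extensions are the $f(\mathbb Q)$ model [2] and the non-minimal coupling of a scalar field to $\mathbb Q$ [3]. In a flat universe, the homogeneous and isotropic connections form three branches [4].

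Rao, Liu and Geng [5] studied gravitational waves (GW) on these branches in a model containing both extensions. They found a ghost or strong coupling in every case, and suggested that such instabilities are widespread in STG. The $f(\mathbb Q)$ case was treated independently in Refs. [6,7]. The negative result has since been extended to the scalar-tensor representation and to $f(\mathbb Q,\phi)$ [8], and to generic quadratic actions [9]. The number of degrees of freedom of $f(\mathbb Q)$ is found to be seven in Refs. [6,8,10] and eight on a regular inhomogeneous branch in Ref. [11].

One healthy class of STG models is known [12]. It uses the connection only through its volume form, is equivalent to a scalar-tensor theory, and does not contain $f(\mathbb Q)$. Ref. [8] suggests a Lagrange multiplier as a possible remedy for $f(\mathbb Q)$, but reports that no mechanism for removing the ghost is currently known.

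In this paper we give such a mechanism for the whole model of Ref. [5]. An evolving effective Planck mass defines a time direction. We use it to give regular kinetic terms to the four fields in the connection, through tensors that vanish on every isotropic background. The background evolution is then unchanged, and the short-wave spectrum becomes healthy and independent of the background.

Some ingredients are borrowed. The use of a scalar clock and the acceleration-squared term come from the healthy extension of Hořava gravity [13]. Lifting a degeneracy by small additional operators is the scordatura idea [14]. Foliation-based non-metricity actions were considered in Ref. [15], and a preferred foliation was combined with Stückelberg fields in Lorentz-violating massive gravity [16]. To our knowledge, the completion below and its stability properties are new.

Section II defines the model and Section III treats the background. Section IV analyzes tensor, vector and scalar perturbations on the three branches. Section V extends the analysis to arbitrary backgrounds and counts the non-linear degrees of freedom. Section VI concludes.

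We set $8\pi G=1$ and use the signature $(-,+,+,+)$. Greek indices are spacetime indices and Latin indices are spatial. The STG derivative is $\nabla$, and a ring marks Levi-Civita quantities. Angle brackets denote the symmetric traceless part, and the square of a tensor means its full contraction.

## II. Symmetric teleparallel gravity

A flat and torsion-free connection is locally determined by four functions $y^\mu$:

$$
\Gamma^\rho{}_{\mu\nu}=\frac{\partial x^\rho}{\partial y^\sigma}\,\partial_\mu\partial_\nu y^\sigma . \tag{1}
$$

Let $Q_{\rho\mu\nu}=\nabla_\rho g_{\mu\nu}$, $Q_\mu=g^{\rho\sigma}Q_{\mu\rho\sigma}$ and $\tilde Q_\mu=g^{\rho\sigma}Q_{\rho\sigma\mu}$. The non-metricity scalar is

$$
\mathbb Q=\mathring R+\mathring\nabla_\mu\big(Q^\mu-\tilde Q^\mu\big). \tag{2}
$$

The model of Ref. [5] is

$$
S_0=\int d^4x\sqrt{-g}\,\Big[\tfrac12 f(\mathbb Q)+\tfrac12\mathcal C(\phi)\mathbb Q+\mathcal L\Big]. \tag{3}
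$$

As in the stability analysis of that paper, we take $\mathcal L=-\frac12(\partial\phi)^2-V(\phi)$. We rewrite the action as

$$
S_0=\int d^4x\sqrt{-g}\,\Big[\tfrac12F\,\mathbb Q-U+\mathcal L\Big] \tag{4}
$$

and choose a clock field $\Phi$ as follows.

- If $f_{\mathbb{QQ}}\neq0$, then $F$ is an independent field, and $2U$ is the Legendre transform of $f$ evaluated at $F-\mathcal C(\phi)$. Varying $F$ gives $F=f_{\mathbb Q}+\mathcal C$. The clock is $\Phi=F$.
- If $f_{\mathbb{QQ}}=0$, then $F=f_{\mathbb Q}+\mathcal C(\phi)$ and $U$ is constant. The clock is $\Phi=\phi$.

Throughout we assume that $F>0$ and that $\partial_\mu\Phi$ is timelike. In cosmology the second assumption holds whenever $F$ evolves.

Let $n_\mu$ be the future unit normal of the surfaces of constant $\Phi$, and let $\gamma_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$. With Latin indices denoting projection on these surfaces, define

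$$
\begin{aligned}
&\Theta_{ij}=\mathring\nabla_i n_j, && a_i=n^\mu\mathring\nabla_\mu n_i, && \Sigma_{ij}=\gamma_{j\mu}\nabla_i n^\mu,\\
&b_{ij}=\nabla_i n_j, && c_i=n^\mu\nabla_\mu n_i, && V_i=\gamma^{jk}\big(Q_{jki}-\tfrac13Q_{ijk}\big).
\end{aligned} \tag{5}
$$

Here $\Theta_{ij}$ is the extrinsic curvature and $a_i$ is the acceleration. The traces of $\Theta_{ij}$, $\Sigma_{ij}$ and $b_{ij}$ are written $\Theta$, $\Sigma$ and $b$. The completed model is $S=S_0+\Delta S$, where

$$
\Delta S=\int d^4x\sqrt{-g}\,\frac F2\Big[\beta\big(\Sigma_{\langle ij\rangle}-2\Theta_{\langle ij\rangle}\big)\Sigma^{\langle ij\rangle}+w\,\Sigma_{[ij]}^2+\alpha\,a_i^2-\nu\,V_i^2+\kappa\,c_i^2-\lambda\,b_{\langle ij\rangle}^2\Big]. \tag{6}
$$

This action is generally covariant and contains no field beyond those in Eq. (4). We will show that its short waves are healthy when the six constants satisfy

$$
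0<\beta<1,\qquad w>-\beta(1-\beta),\qquad 0<\alpha<2,\qquad \nu,\kappa,\lambda>0 . \tag{7}
$$

This region contains the family

$$
w=-\frac{\beta(1-\beta)}{4-3\beta},\qquad \alpha=\frac{2\beta}{3-2\beta},\qquad \nu=\frac{3\beta}{8},\qquad \kappa=\beta,\qquad \lambda=\frac{3\beta}{2}, \tag{8}
$$

on which all couplings tend to zero with $\beta$.

We now put the action in $3+1$ form. Choose a time $t$ that is a function of $\Phi$, so that $F=F(t)$. With lapse $N$ and shift $N^i$, we have $n_\mu=-N\delta^0_\mu$ and

$$
\begin{aligned}
&\Theta_{ij}=\frac{\dot\gamma_{ij}-\pounds_{\vec N}\gamma_{ij}}{2N},\qquad a_i=\partial_i\ln N,\qquad b_{ij}=N\Gamma^0{}_{ij},\qquad c_i=\Gamma^0{}_{0i}-N^j\Gamma^0{}_{ij},\\
&\Sigma_i{}^j=\frac1N\big(-\partial_iN^j+\Gamma^j{}_{0i}-N^k\Gamma^j{}_{ki}+N^jc_i\big),\\
&Q_{kij}=\partial_k\gamma_{ij}-2\big(\Gamma^l{}_{k(i}+N^l\Gamma^0{}_{k(i}\big)\gamma_{j)l}.
\end{aligned} \tag{9}
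$$

None of these contains $\dot N$, $\dot N^i$ or $\Gamma^\rho{}_{00}$.

Writing the Lie derivative of the metric along $n^\mu$ with $\nabla$ gives $n^\mu\gamma^{\rho\sigma}Q_{\mu\rho\sigma}=2\Theta-2\Sigma$. Differentiating $n_\sigma=g_{\sigma\mu}n^\mu$ gives $n^\mu\gamma^{\rho\sigma}Q_{\rho\sigma\mu}=b-\Sigma$. Hence

$$
n^\mu\big(Q_\mu-\tilde Q_\mu\big)=2\Theta-\Sigma-b . \tag{10}
$$

Insert Eq. (2) into Eq. (4), use the Gauss decomposition of $\mathring R$, and integrate by parts. The two terms proportional to $\dot F\Theta$ cancel, and we obtain

$$
\begin{aligned}
S=\int dt\,d^3x\sqrt\gamma\,\Big\{\frac{NF}{2}\Big[&(1-\beta)\Theta_{\langle ij\rangle}^2+\beta(\Theta-\Sigma)_{\langle ij\rangle}^2-\tfrac23\Theta^2+{}^{(3)}\!R\\
&+w\Sigma_{[ij]}^2+\alpha a_i^2-\nu V_i^2+\kappa c_i^2-\lambda b_{\langle ij\rangle}^2\Big]-\frac{\dot F}{2}(\Sigma+b)+N(\mathcal L-U)\Big\}.
\end{aligned} \tag{11}
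$$

In the original model the connection enters only through $\dot F(\Sigma+b)$, which is linear in the tensors (5). The new terms are quadratic in them, and therefore dominate at short distances.

## III. Cosmological background

In the flat universe, $ds^2=a^2(-d\eta^2+\delta_{ij}dx^idx^j)$, and the non-zero components of the connection are

$$
\Gamma^0{}_{00}=K_1,\qquad \Gamma^0{}_{ij}=K_2\delta_{ij},\qquad \Gamma^i{}_{0j}=\Gamma^i{}_{j0}=K_3\delta^i_j . \tag{12}
$$

In terms of a function $s(\eta)$, branches 1, 2 and 3 are respectively [4,5]

$$
(K_1,K_2,K_3)=(s,0,0),\qquad (s'/s+s,\,0,\,s),\qquad (-s'/s,\,s,\,0). \tag{13}
$$

A prime denotes $d/d\eta$. We write $\mathcal H=a'/a$ and $r=F'/F$.

Each term of Eq. (6) is a product of two spatial vectors or of two traceless spatial tensors. On an isotropic configuration both factors vanish, so the first variation of $\Delta S$ with respect to every field vanishes there.

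Therefore **$S$ and $S_0$ have exactly the same homogeneous and isotropic solutions** with an evolving clock. This holds for every $f$ and $\mathcal C$, on every branch, and also with spatial curvature. For example, varying $N$ in Eq. (11) gives

$$
3F\mathcal H^2+\tfrac32(K_3-K_2)F'=a^2(\rho_\phi+U), \tag{14}
$$

where $\rho_\phi$ is the energy density of $\phi$. This is the Friedmann equation of Ref. [5].

## IV. Cosmological perturbations

We use the time gauge freedom to set $\delta\Phi=0$. A perturbation of the connection is a displacement of the arguments of the background functions $\bar y^\mu$, and a spatial diffeomorphism removes the spatial part of this displacement. Thus $y^\mu=\bar y^\mu(\eta+\chi,\vec x)$, and

$$
\Gamma^\rho{}_{\mu\nu}=(J^{-1})^\rho{}_\sigma\Big[\delta^\sigma_0\,\partial_\mu\partial_\nu\chi+\bar\Gamma^\sigma{}_{\tau\upsilon}(\eta+\chi)J^\tau{}_\mu J^\upsilon{}_\nu\Big],\qquad J^\tau{}_\mu=\delta^\tau_\mu+\delta^\tau_0\partial_\mu\chi . \tag{15}
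$$

These conditions are algebraic and fix the gauge completely. We write $N=a(1+A)$ and $\gamma_{ij}=a^2(\delta_{ij}+h_{ij})$. The perturbation $\delta\phi$ is present only when $\phi$ is not the clock.

### A. Tensor perturbation

For transverse traceless $h_{ij}$ it is convenient to use $\gamma_{ij}=a^2(e^h)_{ij}$, which leaves $\sqrt\gamma$ unchanged. To second order,

$$
\sqrt\gamma\,(\Sigma+b)=a^2\big[3K_3+K_2\big(3+\tfrac12h_{ij}h_{ij}\big)\big].
$$

The tensors $\Sigma_{\langle ij\rangle}$, $\Sigma_{[ij]}$, $a_i$, $V_i$ and $c_i$ vanish at first order, while $b_{\langle ij\rangle}=-aK_2h_{ij}$. For each polarization, normalized by $h_{ij}h_{ij}=2|h|^2$, Eq. (11) gives

$$
S^{(2)}_T=\int d\eta\,d^3k\,\frac{a^2F}{4}\big(|h'|^2-\omega^2|h|^2\big),\qquad \omega^2=k^2+2rK_2+4\lambda K_2^2 . \tag{16}
$$

The propagation equation is

$$
h''+(2\mathcal H+r)h'+\omega^2h=0 . \tag{17}
$$

On branches 1 and 2 this is exactly the equation found in Ref. [5]. On branch 3 the squared mass gains the positive term $4\lambda K_2^2$. The friction term is unchanged on every branch.

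### B. Vector perturbation

Take $N^i=B_i$ and $h_{ij}=2\partial_{(i}E_{j)}$, with $B_i$ and $E_i$ transverse. At first order, Eq. (9) gives $a_i=0$ and

$$
\begin{aligned}
&\Theta_{\langle ij\rangle}=a\,\partial_{(i}(E'-B)_{j)},\qquad \delta\Sigma_i{}^j=-a^{-1}\partial_iB_j,\qquad c_i=-K_2B_i,\\
&b_{\langle ij\rangle}=-2aK_2\,\partial_{(i}E_{j)},\qquad V_i=-k^2E_i-\tfrac{10}{3}K_2B_i .
\end{aligned} \tag{18}
$$

For each polarization, the quadratic Lagrangian of $S_0$ is [5]

$$
a^2\Big[\tfrac14Fk^2|B-E'|^2+\tfrac12K_2F'\big(|B|^2-k^2|E|^2\big)\Big].
$$

Adding $\Delta S$, we find

$$
\begin{aligned}
S^{(2)}_V=\int d\eta\,d^3k\,\frac{a^2F}{2}\Big\{&\frac{k^2}{2}\Big[(1-\beta)|B-E'|^2+\beta|E'|^2+w|B|^2\Big]-\nu\big|k^2E+\tfrac{10}{3}K_2B\big|^2\\
&+(rK_2+\kappa K_2^2)|B|^2-(rK_2+2\lambda K_2^2)k^2|E|^2\Big\}.
\end{aligned} \tag{19}
$$

On branches 1 and 2 we have $K_2=0$, and the equation for $B$ gives $B=(1-\beta)E'/(1-\beta+w)$. Then, for every $k\neq0$,

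$$
S^{(2)}_V=\int d\eta\,d^3k\,\frac{a^2F}{2}k^2\big(Z|E'|^2-\nu k^2|E|^2\big),\qquad Z=\frac{\beta(1-\beta)+w}{2(1-\beta+w)} . \tag{20}
$$

The two vector modes, which are absent on these branches in the original model, now propagate with positive energy under conditions (7). On the family (8) we have $Z=\nu$, so they obey the same equation as the tensor modes.

On branch 3, Eq. (20) is the large-$k$ limit of the action. Eliminating $B$ from Eq. (19) without approximation gives a positive kinetic term whenever

$$
\tfrac12\big[\beta(1-\beta)+w\big]k^2+rK_2+\big(\kappa-\tfrac{100}{9}\nu\big)K_2^2>0 . \tag{21}
$$

### C. Scalar perturbations

Take the wave vector along $z$, and work with real standing waves. We set

$$
h_{xx}=h_{yy}=2\zeta,\qquad h_{zz}=2\zeta+2\varepsilon,\qquad D=\partial_iN^i,\qquad \psi=k\chi .
$$

The variables $A$ and $D$ are non-dynamical.

#### 1. Short wavelengths

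Each tensor in Eq. (9) is linear in the first derivatives of the metric and in $\Gamma$, with coefficients depending on the undifferentiated metric. In turn, $\Gamma$ is linear in $\partial\partial\chi$, with coefficients depending on $\chi$ and $\partial\chi$.

The terms of $S^{(2)}$ with the most derivatives therefore come from three sources: ${}^{(3)}\!R$, the kinetic term of $\delta\phi$, and products of the leading variations

$$
\begin{aligned}
&\delta\Theta_{ij}\simeq\tfrac12h'_{ij}-\partial_{(i}N_{j)},&&\delta\Sigma_{ij}\simeq-\partial_iN_j,&&\delta a_i\simeq\partial_iA,\\
&\delta V_i\simeq\partial_jh_{ij}-\tfrac13\partial_ih_{jj},&&\delta b_{ij}\simeq\partial_i\partial_j\chi,&&\delta c_i\simeq\partial_i\chi' .
\end{aligned} \tag{22}
$$

Powers of $a$ are suppressed here. Every other term has a factor $h_{ij}$, $A$, $N^i$, $\delta\phi$, $\chi$ or $\partial_\mu\chi$ carrying no further derivative. This includes all terms from $\dot F(\Sigma+b)$.

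The second-order part of $N\sqrt\gamma\,{}^{(3)}\!R$ is $a^2k^2(2\zeta^2+4A\zeta)$, and $V_z\simeq\frac43\partial_z\varepsilon$. With $W=\varepsilon'-D$, the leading Lagrangian is $\frac12a^2F L_S$, where

$$
\begin{aligned}
L_S={}&\tfrac23\big[(1-\beta)W^2+\beta\varepsilon'^2-(3\zeta'+W)^2\big]+k^2\big(2\zeta^2+4A\zeta+\alpha A^2-\tfrac{16}{9}\nu\varepsilon^2\big)\\
&+\kappa\psi'^2-\tfrac23\lambda k^2\psi^2 .
\end{aligned} \tag{23}
$$

If $\delta\phi$ is present, it decouples at this order and has its usual positive action. The equations for $D$ and $A$ give $W=-3\zeta'/\beta$ and $A=-2\zeta/\alpha$. The result is diagonal:

$$
L_S=\frac{6(1-\beta)}{\beta}\zeta'^2-\frac{2(2-\alpha)}{\alpha}k^2\zeta^2+\frac{2\beta}{3}\varepsilon'^2-\frac{16\nu}{9}k^2\varepsilon^2+\kappa\psi'^2-\frac{2\lambda}{3}k^2\psi^2 . \tag{24}
$$

The squared speeds of the seven modes are therefore

$$
c_T^2=1,\qquad c_V^2=\frac{\nu}{Z},\qquad c_\zeta^2=\frac{\beta(2-\alpha)}{3\alpha(1-\beta)},\qquad c_\varepsilon^2=\frac{8\nu}{3\beta},\qquad c_\psi^2=\frac{2\lambda}{3\kappa}. \tag{25}
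$$

Consider couplings with $\alpha\beta\neq0$ and $w>\beta-1$, for which the eliminations above are valid. Equations (16), (20) and (24) show that **all kinetic and gradient energies are positive if and only if conditions (7) hold.** Substituting Eq. (8) into Eq. (25) makes every speed equal to one.

The omitted terms cannot spoil this conclusion. Fix a compact time interval on which the background is smooth, and collect the dynamical amplitudes in $\Psi=(h,kE,\zeta,\varepsilon,\psi,\delta\phi)$. By the counting above, the exact quadratic Lagrangian is a quadratic form in

$$
(\Psi',\,k\Psi,\,kA,\,kN^i)
$$

whose matrix differs from the leading one by $O(1/k)$. The time derivative of this difference is also $O(1/k)$. Under conditions (7) the leading block for $(kA,kN^i)$ is invertible, so the same statements hold after eliminating the lapse and shift.

Hence, for all $k$ above some $k_*$, the energy $\mathcal E=\Psi'\cdot\partial L/\partial\Psi'-L$ of the exact reduced Lagrangian $L$ is positive. It is comparable to $|\Psi'|^2+k^2|\Psi|^2$, uniformly in $k$. Since $d\mathcal E/d\eta=-\partial L/\partial\eta$, we obtain

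$$
\mathcal E(\eta)\le e^{M|\eta-\eta_0|}\,\mathcal E(\eta_0)\qquad (k>k_*), \tag{26}
$$

with $M$ independent of $k$. This excludes short-wave ghosts and gradient instabilities on all three branches.

The mixing $\Theta_{\langle ij\rangle}\Sigma^{\langle ij\rangle}$ is essential. Suppose that Eq. (6) were replaced by any quadratic form in $a_i$, $\Sigma_{ij}$, $b_{ij}$, $c_i$ and $Q_{kij}$ alone, with an invertible lapse-shift block. Then $\varepsilon'$ would enter the leading Lagrangian only through the Einstein term $-4\zeta'\varepsilon'$. The reduced kinetic matrix would have a zero $\varepsilon\varepsilon$ entry and a non-zero $\varepsilon\zeta$ entry, so it would be indefinite. Every such correction leaves a ghost.

#### 2. Finite wavelengths

The kinetic matrix can also be found exactly in $k$. Terms containing an undifferentiated $\zeta$, $\varepsilon$, $\chi$ or $\delta\phi$ do not contribute to it. We may therefore evaluate the Lagrangian at an instant when these fields vanish. With $u=\chi'$, Eq. (15) then gives

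$$
\Gamma^0{}_{ij}=\frac{K_2\delta_{ij}}{1+u},\qquad \Gamma^0{}_{0i}=\frac{\partial_iu}{1+u},\qquad \Gamma^j{}_{0i}=K_3(1+u)\delta^j_i,\qquad \Gamma^k{}_{ij}=0 .
$$

It follows that $b_{\langle ij\rangle}=0$ and $c_i=(\partial_iu-K_2N^i)/(1+u)$. At first order $V_i=-\frac{10}{3}K_2N^i$. Moreover,

$$
\sqrt\gamma\,(\Sigma+b)=a^2\left[\frac{-D+3K_3(1+u)+N^ic_i}{1+A}+3K_2\frac{1+A}{1+u}\right].
$$

Up to a spatial divergence, the second-order part of the bracket is

$$
(D+3K_3A-3K_2u)(A-u)-K_2D^2/k^2 .
$$

We also use the identity

$$
(1-\beta)W^2+\beta\varepsilon'^2=[\varepsilon'-(1-\beta)D]^2+\beta(1-\beta)D^2 .
$$

The part of the Lagrangian quadratic in velocities and non-dynamical fields is then $\frac12a^2F\,\mathcal T$, with

$$
\mathcal T=-\tfrac23\big(3\zeta'+\varepsilon'-D-3\mathcal HA\big)^2+\tfrac23\big[\varepsilon'-(1-\beta)D\big]^2+\frac{(\delta\phi'-\phi'A)^2}{F}+\mathcal R, \tag{27}
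$$

$$
\begin{aligned}
\mathcal R={}&\tfrac23\beta(1-\beta)D^2+\alpha k^2A^2+\kappa\Big(ku+\frac{K_2D}{k}\Big)^2+\Big(rK_2-\tfrac{100}{9}\nu K_2^2\Big)\frac{D^2}{k^2}\\
&-r\,(D+3K_3A-3K_2u)(A-u).
\end{aligned} \tag{28}
$$

As a check, switch off all six couplings and take $f_{\mathbb{QQ}}\neq0$. For $K_2=0$, the form $\mathcal R(D,A,u)$ is a product of two linear forms and is degenerate. For $K_2\neq0$ it is non-degenerate and indefinite. This agrees with the strong coupling found in Ref. [5] on branches 1 and 2, and with the ghost on branch 3.

Now suppose that $\mathcal R$ is positive definite and that the $D^2$ coefficient of $\mathcal T$ is negative:

$$
-\tfrac23\beta+\frac{rK_2+(\kappa-\frac{100}{9}\nu)K_2^2}{k^2}<0 . \tag{29}
$$

Then $\mathcal T$ is non-degenerate with exactly one negative direction, and the $(A,D)$ plane contains a vector of negative norm. As for a timelike plane in Minkowski space, this plane is non-degenerate and its $\mathcal T$-orthogonal complement is positive definite. Eliminating $A$ and $D$ restricts $\mathcal T$ to that complement. The reduced kinetic matrix is therefore positive definite.

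On branch 1, condition (29) is automatic. Minimizing $\mathcal R$ over $A$ and $u$ shows that there is no ghost for

$$
k^2>\frac{3r^2}{8\beta(1-\beta)}\Big(\frac1\alpha+\frac1\kappa\Big). \tag{30}
$$

For the family (8) with $\beta\le\frac12$, one bound covers all three branches:

$$
k\ \ge\ \frac{10}{\beta}\,\max\big(|r|,|K_2|,|K_3|\big). \tag{31}
$$

To prove it, let $\xi=(D,kA,ku)$, and let $\delta$ be the maximum in Eq. (31) divided by $k$. Then $\delta\le\beta/10\le1/20$. The part of $\mathcal R$ independent of $r$, $K_2$ and $K_3$ is at least $\frac13\beta|\xi|^2$. Using $K_2K_3=0$, the rest is at least

$$
-\Big[\beta\delta+\delta^2+\tfrac{25}{6}\beta\delta^2+\sqrt2\,\delta(1+3\delta)\Big]|\xi|^2\ \ge\ -\tfrac14\beta|\xi|^2 .
$$

Thus $\mathcal R$ is positive definite. Condition (29) holds because $\kappa<\frac{100}{9}\nu$ and $\delta^2<\frac23\beta$. The vector condition (21) holds because

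$$
\tfrac12[\beta(1-\beta)+w]=\frac{3\beta(1-\beta)^2}{2(4-3\beta)}\ge\tfrac{3}{20}\beta>\big(1+\tfrac{19}{6}\beta\big)\delta^2 .
$$

To sum up, **all seven modes propagate and none is a ghost whenever Eq. (31) holds.** The threshold does not involve the Hubble rate. On branch 1, if $|F'/F|\ll\beta\mathcal H$, any remaining ghost is confined to wavelengths far outside the horizon.

## V. General backgrounds

A healthy cosmological spectrum would be of little use if further modes appeared on less symmetric backgrounds. We now show that they do not.

### A. Short waves

Consider any smooth solution with $F>0$ and timelike $\partial_\mu\Phi$. Set $\delta\Phi=0$, and use spatial diffeomorphisms to direct the displacement of the $y^\mu$ along the normal. Then

$$
\delta\Gamma^\rho{}_{\mu\nu}=\nabla_\mu\nabla_\nu(\chi n^\rho)\simeq n^\rho\,\partial_\mu\partial_\nu\chi .
$$

At any chosen point, adopt coordinates with $N=1$, $N^i=0$ and $\gamma_{ij}=\delta_{ij}$. The leading variations of Eq. (9) are again those in Eq. (22). The derivative counting of Section IV C did not use symmetry, and non-zero background values of the tensors (5) multiply only lower-order terms.

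The leading Lagrangian is therefore the same at every point of every such background. Up to a non-zero factor, and a wave operator for $\phi$ when it is not the clock, the characteristic determinant is

$$
|\vec k|^{10}\,(\omega^2-k^2)^2\,(\omega^2-c_V^2k^2)^2\,(\omega^2-c_\zeta^2k^2)\,(\omega^2-c_\varepsilon^2k^2)\,(\omega^2-c_\psi^2k^2). \tag{32}
$$

The factor $|\vec k|^{10}$ comes from the lapse, the three components of the shift, and the relation $\psi=k\chi$. Under conditions (7) there are seven modes with positive short-wave energy. Their leading kinetic terms cannot degenerate, whatever the symmetry of the background.

A special case is stable at all wavelengths. Take $F$ constant, drop $\mathcal L$ and $U$, and keep $\phi$ only as the clock. Minkowski space with $\Gamma=0$ and $\phi=t$ is then a solution, and the leading Lagrangian is its exact quadratic Lagrangian.

On this background, a static density $\rho$ adds $-\rho A$ to $\frac12FL_S$. Equation (23) gives $\zeta=-A$ and $\partial^2A=\rho/[F(2-\alpha)]$. The two Newtonian potentials are equal, and Newton's constant is rescaled by $(1-\alpha/2)^{-1}$, as in Ref. [13].

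### B. Non-linear degrees of freedom

After an affine transformation of the $y^\mu$, we may locally use $t$ and $x^i=y^i$ as coordinates. Write $y^0=Y(t,\vec x)$, where $\dot Y\neq0$. No local gauge freedom remains. We have $\Gamma^i{}_{\mu\nu}=0$ and $\Gamma^0{}_{\mu\nu}=\partial_\mu\partial_\nu Y/\dot Y$, so

$$
b_{ij}=\frac{N\,\partial_i\partial_jY}{\dot Y},\qquad c_i=\frac{\partial_i\dot Y-N^j\partial_i\partial_jY}{\dot Y},\qquad \Sigma_i{}^j=\frac{-\partial_iN^j+N^jc_i}{N}. \tag{33}
$$

Apart from $\dot\phi$, the only time derivatives of dynamical fields in Eq. (11) are $\dot\gamma_{ij}$ and $\dot Y$. The metric momentum is

$$
\pi^{ij}=\tfrac12F\sqrt\gamma\,\big(\Theta^{\langle ij\rangle}-\beta\Sigma^{\langle ij\rangle}-\tfrac23\Theta\gamma^{ij}\big),
$$

and this relation can be solved algebraically for $\dot\gamma_{ij}$. Replace $\dot Y$ by an independent variable $v$, and impose $\dot Y=v$ with a multiplier $p$. The action becomes

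$$
S=\int dt\,d^3x\,\big[\pi^{ij}\dot\gamma_{ij}+p\,(\dot Y-v)+L_R\big], \tag{34}
$$

where $L_R$ contains no time derivatives. When $\phi$ is not the clock, its standard canonical terms are added.

Substituting $\Theta^{\langle ij\rangle}=2\pi^{\langle ij\rangle}/(F\sqrt\gamma)+\beta\Sigma^{\langle ij\rangle}$, we find that all terms of $L_R$ quadratic in the spatial derivatives of $(v,N,N^i)$ are contained in

$$
\tfrac12NF\sqrt\gamma\,\Big[\beta(1-\beta)\Sigma_{\langle ij\rangle}^2+w\Sigma_{[ij]}^2+\alpha a_i^2+\kappa c_i^2\Big].
$$

Vary these five fields with wave vector $k_i$, and put $X^j=\delta N^j-N^j\delta v/v$. Split $X^j$ into parts along and across $k_i$. The principal symbol of the second variation is

$$
\frac{F\sqrt\gamma}{2N}\,k^2\Big[\tfrac23\beta(1-\beta)X_\parallel^2+\tfrac12\big(\beta(1-\beta)+w\big)X_\perp^2+\alpha\,\delta N^2+\kappa N^2\frac{\delta v^2}{v^2}\Big]. \tag{35}
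$$

Under conditions (7) this is positive definite on every configuration. The five equations for $(v,N,N^i)$ thus form a strongly elliptic system. By the Gårding and Poincaré inequalities, its linearization is invertible on sufficiently small regions with Dirichlet data. On a general bounded region it has at most finitely many zero modes, and these do not affect the local count.

In Dirac's terms, the momenta of $(v,N,N^i)$ are five primary constraints, and the equations for these fields are five secondary constraints. The bracket between the two sets is the elliptic operator with symbol (35). All ten constraints are therefore second class, and no further local constraint arises. The lapse is treated in the same way in Hořava gravity [17].

There are twelve configuration variables $(\gamma_{ij},Y,v,N,N^i)$, so the number of degrees of freedom on the slices of constant $\Phi$ is

$$
\tfrac12\,(2\times12-10)=7 . \tag{36}
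$$

The field $\phi$ adds one more when it is not the clock. **The non-linear count equals the linear count on all three branches**, so no mode is hidden by the cosmological symmetry.

## VI. Conclusion

We have constructed a covariant completion of the $f(\mathbb Q)$ and non-minimally coupled STG models, with couplings that can be arbitrarily small. It keeps all isotropic solutions with an evolving clock. It keeps the tensor equation exactly on branches 1 and 2, and changes only the mass term on branch 3.

The completed theory has two tensor, two vector and three scalar gravitational modes, both linearly and non-linearly. Under conditions (7) they have positive short-wave energy on every background with $F>0$ and a timelike clock gradient. On the family (8) they are all luminal. The ghost and the strong coupling found in Refs. [5,6,8] are therefore not forced by the STG geometry, by a dynamical connection, or by the cosmological backgrounds of these models. Those results remain valid for the uncompleted actions.

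The construction has a cost and some limits. It introduces a preferred foliation with elliptic equations on each slice, and it is undefined where the clock gradient is not timelike. The homogeneous dynamics, including any homogeneous instability, is unchanged. A ghost may remain below the thresholds (30) and (31). Such infrared ghosts can amount to a Jeans-type instability [18], but we have not shown this here. We have also not computed the interaction cutoff or the observational bounds on the couplings, and we have not proved non-linear well-posedness. Predictions for structure growth must be rederived in the completed theory, since its scalar sector differs from the original one.
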